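\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Rational Equivalence of Rational Curves on Cubic Fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the variety $M_e(X)$ of smooth rational curves of degree $e$ on an
arbitrary smooth cubic fourfold $X$. For every even $e\geq 8$ we prove that
the null foliation of the $2$-form of de Jong and Starr is not algebraically
integrable. We deduce that for every $e\geq 7$ a very general curve of
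$M_e(X)$ is rationally equivalent to at most countably many others.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X\subset\PP^5$ be a smooth complex cubic fourfold, and let $M_e(X)$ be
the variety of smooth rational curves of degree $e$ on $X$. It has dimension
$3e+1$ and carries a natural holomorphic $2$-form $\omega_e$. We prove that
for every $X$ and every even $e\geq 8$ the kernel of $\omega_e$ is a foliation
of rank one whose very general leaf is not algebraic
(theorem~\ref{thm-even}). We use this to show that for every $e\geq 7$ the
fiber of the cycle map
\[
M_e(X)\longrightarrow CH_1(X)
\]
through a very general point is countable (theorem~\ref{thm-chow}).

For $e\leq 4$ the variety $M_e(X)$ is birationally fibered over a holomorphic
symplectic variety, cf.~\cite{BD}, \cite{LLSS}, \cite{LPZ}. The form
$\omega_e$ was introduced in all degrees by de Jong and Starr~\cite{dJS}. For
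general $X$ they proved that it is generically nondegenerate when $e\geq5$ is
odd, and that it generically has a kernel of dimension one when $e\geq6$ is
even. In degree $6$ the leaves of this kernel are algebraic. Residuation in a
quartic scroll links a rational sextic to an elliptic sextic, and the rational
sextics linked to a given elliptic sextic form a one-parameter family of
rationally equivalent curves. So the bounds in our two theorems are sharp.

In higher even degree it remained open whether the leaves are algebraic, i.e.,
whether $M_e(X)$ again has a generically symplectic quotient. Shen and
Yin~\cite{SY} have speculated that for all $e\geq5$ the form $\omega_e$ is
accounted for by an algebraically coisotropic subvariety of a holomorphic
symplectic variety. Our result shows that for even $e\geq8$ the form is not
pulled back from the base of such a subvariety by a dominant map, since it
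descends to no variety of smaller dimension (corollary~\ref{cor}). Related
non-algebraicity theorems for smooth divisors in compact symplectic manifolds
are due to Hwang and Viehweg~\cite{HV} and to Amerik and Campana~\cite{AC}.
Those concern nonsingular foliations, whereas our argument takes place at a
singular point.

The kernel of $\omega_e$ is spanned by a vector field which can be written
down from the normal bundle of the curve in $\PP^5$, and which continues to
make sense when $X$ degenerates. Using cones over cubic surfaces, we
specialize to one explicit curve at which this vector field vanishes. Its
linear part there has an integral curve of the form $(\tau,\exp(\mu\tau))$
with $\mu\neq0$. This is impossible if the leaves on $M_e(X)$ are algebraic.

\subsection{Notation}

We work over $\CC$. A property holds at a \emph{very general} point if it
holds outside a countable union of proper closed subsets. Finite sets count as
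countable.

Let $V=\CC^6$. We write $\OO(d)$ for the line bundle of degree $d$ on $\PP^1$,
and we identify its space of sections with the space $P_d$ of polynomials in
$t$ of degree at most $d$. A prime denotes $d/dt$, and $\lambda\cdot w$ is the
pairing of $V^\vee$ with $V$.

By the theorem of Coskun and Starr~\cite{CS}, for every smooth cubic fourfold
$X$ the space of stable maps $\overline{M}_{0,0}(X,e)$ is irreducible of
dimension $3e+1$. Smoothing a chain of general lines shows that its general
point is a smooth curve $C\subset X$ with $H^1(N_{C/X})=0$. Thus $M_e(X)$ is a
dense open subset.

\section{Preliminaries}

This section collects what we need about normal bundles, about the form
$\omega_e$, and about integral curves of vector fields.

\subsection{Normal Bundles}

Call $x\in V\otimes P_e$ \emph{immersed} if it defines an unramified morphism
$\PP^1\to\PP^5$ of degree $e$. Then $x\wedge x'$ is a nowhere vanishing section
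of $\bigwedge^2V\otimes\OO(2e-2)$. The covectors which annihilate $x$ and $x'$
form a subbundle
\[
E_x\subset V^\vee\otimes\OO,\qquad \rank E_x=4,\qquad \deg E_x=2-2e,
\]
and the normal bundle of the morphism is $N_x=E_x^\vee(e)$.

The group $\GL_2$ acts on $V\otimes P_e$, and the tangent space to the orbit of
$x$ is
\[
\g x=\operatorname{span}(x,\ x',\ tx',\ t^2x'-etx).
\]
The kernel of $V\otimes\OO(e)\to N_x$ is $\OO(1)^2$, so
$H^0(N_x)=(V\otimes P_e)/\g x$. Define
\[
\iota_x:V\otimes P_e\longrightarrow {\textstyle\bigwedge^3}V^\vee\otimes P_{3e-2},
\qquad \iota_x(w)=\det(x,x',w,\,\cdot\,,\,\cdot\,,\,\cdot\,).
\]
This formula gives an isomorphism $N_x\cong(\bigwedge^3E_x)(3e-2)$. Hence
$\iota_x$ has kernel $\g x$ and image $H^0((\bigwedge^3E_x)(3e-2))$.

If $F$ is any cubic form with $F(x)=0$, then $dF(x)$ is a section of
$E_x(2e)$.

\subsection{The Two-Form}

Fix a generator of $H^1(X,\Omega^3_X)$. If $B$ is a smooth variety with a
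morphism to $M_e(X)$, then the family of curves in $B\times X$ carries this
generator to a regular $2$-form $\omega_B$. The construction commutes with
pullback, and $\omega_e$ is the form so obtained on the smooth locus of
$M_e(X)$. We use two known facts. The first is the principle of
Mumford~\cite{M}, in the form explained in~\cite[chapter 10]{V}. The second
is~\cite[theorem 5.1]{dJS}.

\begin{thm}\label{thm-known}\leavevmode
\begin{enumerate}
\item If two morphisms $B\to M_e(X)$ give rationally equivalent curves at
every point of $B$, then they define the same $2$-form on $B$.
\item Let $[C]\in M_e(X)$ have normal bundle $N=N_{C/X}$ with $H^1(N)=0$, and
let $\epsilon\in H^1(N(-3e))$ be the class of the sequence
\[
0\to N\to N_{C/\PP^5}\to\OO(3e)\to0 .
\]
Up to a nonzero scalar, the value of $\omega_e$ on $v,w\in H^0(N)$ is
\[
v\wedge w\wedge\epsilon\in H^1\bigl((\det N)(-3e)\bigr)=H^1(\OO(-2))\cong\CC .
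\]
\end{enumerate}
\end{thm}

The next lemma rests on an exact sequence which was used for twisted cubics
in~\cite{LLSS}.

\begin{lem}\label{lem-kernel}
Let $F$ be an equation of $X$, and let $x$ parametrize a curve $C$ as in
theorem~\ref{thm-known}(2). Then $\iota_x$ identifies the kernel of $\omega_e$
at $[C]$ with
\[
\bigl\{\sigma\wedge dF(x)\ :\ \sigma\in H^0(({\textstyle\bigwedge^2}E_x)(e-2))\bigr\}.
\]
\end{lem}

\begin{proof}
By Serre duality, $v$ is in the kernel if and only if $v\wedge\epsilon$
vanishes in $H^1((\bigwedge^2N)(-3e))$. Up to sign this class is the
coboundary of $v$ for the sequence
\[
0\to({\textstyle\bigwedge^2}N)(-3e)\to({\textstyle\bigwedge^2}N_x)(-3e)\to N\to0,
\]
in which the surjection is contraction with $dF(x)$. So the kernel consists of
the images of the sections of the middle term. Since $E_x$ has rank $4$ and
degree $2-2e$, we have
\[
({\textstyle\bigwedge^2}N_x)(-3e)=({\textstyle\bigwedge^2}E_x^\vee)(-e)
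\cong({\textstyle\bigwedge^2}E_x)(e-2).
\]
Under this isomorphism and $\iota_x$, contraction with $dF(x)$ becomes, up to
sign, exterior product with $dF(x)$.
\end{proof}

\subsection{Integral Curves}

Let $\xi$ be a regular vector field on a smooth affine variety $U$. For
$z\in U$ let $\delta(z)$ be the dimension of the Zariski closure of the germ of
the integral curve of $\xi$ through $z$.

\begin{lem}\label{lem-semi}
On an irreducible closed subset $Z\subset U$, the function $\delta$ takes its
maximum value at a very general point. In particular, if $\delta\leq1$ on a
constructible subset of $U$, then $\delta\leq1$ on its closure.
\end{lem}

\begin{proof}
A regular function $f$ vanishes on the integral curve through $z$ if and only
if $(\xi^jf)(z)=0$ for all $j\geq0$. Embed $U$ in an affine space. The value
$h_z(d)$ of the affine Hilbert function of the Zariski closure of this curve
is then the rank of the matrix $\bigl((\xi^jf)(z)\bigr)$, where $j\geq0$ and
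$f$ runs over the monomials of degree at most $d$. For each $d$ this rank is
maximal on a dense open subset of $Z$. A very general point of $Z$ therefore
maximizes $h_z(d)$ for all $d$ at once. Since $h_z(d)$ grows like
$d^{\delta(z)}$, the lemma follows.
\end{proof}

The use of the linear part at a zero to obstruct algebraic integrability is
classical, and goes back to Poincar\'e. We need the following version.

\begin{lem}\label{lem-linear}
Let $T$ be a vector space, let $U$ be an affine open subset of an affine space
under $T$, and let $\xi:U\to T$ be a regular vector field which vanishes at
$x_*$ and has derivative $L:T\to T$ there. Let $z\in T$, and assume that
$\delta(x_*+\eta z)\leq1$ for all $\eta\in\CC$ with $x_*+\eta z\in U$. Then
$\tau\mapsto\exp(\tau L)z$ lies in an algebraic curve.
\end{lem}

\begin{proof}
On the affine variety $\{(\eta,w)\in\CC\times T: x_*+\eta w\in U\}$ consider
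the vector field $\bigl(0,\eta^{-1}\xi(x_*+\eta w)\bigr)$. It is regular, and
for $\eta=0$ it is $(0,Lw)$. For fixed $\eta\neq0$ the map
$w\mapsto x_*+\eta w$ identifies it with $\xi$. So $\delta(\eta,z)\leq1$ for
$\eta\neq0$, and lemma~\ref{lem-semi} gives $\delta(0,z)\leq1$.
\end{proof}

\section{Cones over Cubic Surfaces}

Let $G$ be an equation of $X$, and define the constructible set
\[
\II=\{(F,x)\in\Sym^3V^\vee\times(V\otimes P_e)\ :\ F\in\GL(V)\cdot G,\ F(x)=0\}.
\]
Its closure $\overline{\II}$ is the same in the Zariski and the analytic
topology, and it is invariant under $\GL(V)$ and $\GL_2$. In this section we
find points which lie in $\overline{\II}$ for every $X$. Let $y_1,\dots,y_6$ be
any linear coordinates on $V$.

\begin{lem}\label{lem-cone}
Let $F(y_1,\dots,y_4)$ define a smooth cubic surface $S$, and let
$(f_1,\dots,f_4)\in P_e^4$ parametrize a smooth rational curve of degree
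$e\geq2$ on $S$. Then $(F,(f_1,\dots,f_6))\in\overline{\II}$ for all
$f_5,f_6\in P_e$.
\end{lem}

\begin{proof}
Beauville~\cite{B}, using a Lefschetz theorem of Alzati and Re~\cite{AR},
proved that a general cubic surface is isomorphic to a hyperplane section of
any given smooth cubic threefold. Apply this to a smooth hyperplane section of
$X$. We find that a general cubic form in $y_1,\dots,y_4$ is $G\circ\phi$ for
some endomorphism $\phi$ of $V$. Every $G\circ\phi$ lies in the closure of
$\GL(V)\cdot G$. Hence so does every cubic form in $y_1,\dots,y_4$, and in
particular $F$.

The normal bundle of the curve in $S$ is $\OO(e-2)$, so the restriction of
$T_S$ has no $H^1$. The kernel of the surjection $dF:\OO(e)^4\to\OO(3e)$ is an
extension of this restriction by $\OO$. Therefore the map
$V\otimes P_e\to P_{3e}$, $x\mapsto F(x)$, is a submersion at
$(f_1,\dots,f_6)$. By the implicit function theorem, each cubic form close to
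$F$ vanishes on some $x$ close to $(f_1,\dots,f_6)$. We take these cubic forms
in $\GL(V)\cdot G$.
\end{proof}

Now we let the surface break into a plane and a quadric. Let $i\in\{0,1\}$ have
the parity of $e$.

\begin{prop}\label{prop-limit}
Let $\alpha\in P_i$, $\beta\in P_{2-i}$, $a\in P_{(e-i)/2}$,
$b\in P_{(e+i)/2-1}$ and $f_5,f_6\in P_e$. Let $\rho$ be the binary quadratic
form with $\rho(t,1)=\alpha\beta$, and put
\[
F=y_2\bigl(y_1y_4-\rho(y_2,y_3)\bigr),\qquad
x=(\alpha a^2,\ tab,\ ab,\ \beta b^2,\ f_5,\ f_6).
\]
Then $(F,x)\in\overline{\II}$.
\end{prop}

\begin{proof}
Since $\overline{\II}$ is closed, we may take $\alpha,\beta,a,b$ general. Put
$(f_0,h_0,g_0)=(\alpha a^2,ab,\beta b^2)$. In the plane $y_2=0$ of $\PP^3$, the
point $o=(f_0(0):h_0(0):g_0(0))$ lies on the smooth conic
$Q=\{y_1y_4=\alpha(0)\beta(0)y_3^2\}$. Choose a smooth conic $\Gamma_0=0$ in
this plane which meets $Q$ transversally at $o$ and is transverse to the line
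$y_3=0$. Let
\[
\Gamma=y_3\Gamma_0(y_1,y_3,y_4)+y_2\cdot(\text{a general quadric in }y_1,\dots,y_4).
\]
The plane cubic $y_3\Gamma_0=0$ has only two singular points, so the surface
$\Gamma=0$ is smooth by Bertini's theorem. Hence
$S_\varepsilon=\{F+\varepsilon\Gamma=0\}$ is smooth for small
$\varepsilon\neq0$. It contains the line $y_2=y_3=0$, and $y_2/y_3$ makes it a
conic bundle over $\PP^1$.

We look for sections $(f,th,h,g)$ of this conic bundle, with $f,g\in P_e$ and
$h\in P_{e-1}$. We can write
\[
\Gamma(f,th,h,g)=h\,(c+tR),
\]
where $c=\Gamma_0(f(0),h(0),g(0))\in\CC$ and $R\in P_{2e}$ are polynomial
functions of $(f,h,g)$. Then
\[
(F+\varepsilon\Gamma)(f,th,h,g)
=h\bigl(t(fg-\alpha\beta h^2+\varepsilon R)+\varepsilon c\bigr).
\]
So it suffices to find zeros of
\[
\Psi_\varepsilon(f,h,g)=(fg-\alpha\beta h^2+\varepsilon R,\ c)\in P_{2e}\times\CC .
\]

The map $\Psi_0$ vanishes at $(f_0,h_0,g_0)$, and we claim that it is a
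submersion there. Variations of $f$ and $g$ already surject onto $P_{2e}$,
because $f_0$ and $g_0$ are coprime of degree $e$. Variations of $a$ and $b$
keep the first component zero and move $o$ along $Q$, so by transversality they
change $c$ to first order. This proves the claim.

Thus $\Psi_\varepsilon$ has zeros which tend to $(f_0,h_0,g_0)$ as
$\varepsilon\to0$. For small $\varepsilon\neq0$ they define morphisms
$\PP^1\to S_\varepsilon$ of degree $e$. These are sections of the conic bundle,
hence embeddings. Apply lemma~\ref{lem-cone} and let $\varepsilon\to0$.
\end{proof}

\section{Curves of Odd Degree}

For general $X$ the following is part of~\cite[theorem 1.2]{dJS}.
Proposition~\ref{prop-limit} gives it for all $X$.

\begin{prop}\label{prop-odd}
If $e\geq5$ is odd, then $\omega_e$ is nondegenerate at a general point of
$M_e(X)$.
\end{prop}

\begin{proof}
Write $e=2k+1$ and take $\alpha=a=1$, $\beta=t$, $b=t^k$ in
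proposition~\ref{prop-limit}. We see that the immersed curve
\[
x=(1,\ t^{k+1},\ t^k,\ t^{2k+1},\ t,\ t^{2k})
\]
occurs in $\overline{\II}$. Let $d_1,\dots,d_6$ be its exponents. The space
$H^0(E_x(k-1))$ is spanned by covectors with entries $c_jt^{d-d_j}$ for some
$d$, where $\sum c_j=\sum c_jd_j=0$, and where $c_j=0$ unless
$0\leq d-d_j\leq k-1$. A nonzero covector of this kind needs three of the $d_j$
in an interval of length $k-1$, and there are no such three. So
$H^0(E_x(k-1))=0$. As $\deg E_x=-4k$, we get $E_x\cong\OO(-k)^4$.

This is an open condition. It therefore holds for some immersed curve on $X$,
and by irreducibility for the general one. For that curve
$(\bigwedge^2E_x)(e-2)\cong\OO(-1)^6$, and lemma~\ref{lem-kernel} shows that
the kernel is zero.
\end{proof}

\section{Curves of Even Degree}

Throughout this section $e=2m+2$ with $m\geq3$. We abbreviate
\[
n=m-1,\qquad s=t^m,\qquad p=1+ns,
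\]
and we use coordinates $u_1,\dots,u_6$ on $V$.

\subsection{A Special Curve}

Define
\begin{align*}
F_*&=u_3(u_1u_6-u_3^2),\\
x_*&=\bigl(1,\ s,\ tp,\ ts(n+s),\ t^2s,\ t^2p^2\bigr),\\
z&=\bigl(0,\ 0,\ 0,\ t^{2m}+t^{2m+1},\ 0,\ 0\bigr).
\end{align*}
The first three entries of $x_*$ show that it is immersed for finite $t$. The
fourth and sixth have degrees $e-1$ and $e$, so it is immersed at $\infty$.

\begin{lem}\label{lem-line}
For every $\eta\in\CC$ we have $(F_*,x_*+\eta z)\in\overline{\II}$.
\end{lem}

\begin{proof}
Use proposition~\ref{prop-limit} with $\alpha=a=1$, $\beta=t^2$, $b=p$ and
\[
(y_1,\dots,y_6)=(u_1,\ u_3,\ u_1+nu_2,\ u_6,\ u_4,\ u_5).\qedhere
\]
\end{proof}

For a polynomial $g$ write $g_j$ for the coefficient of $t^j$. Let
\[
W=\{(g,h)\in P_{3m+2}^2\ :\ h_0=0,\ h_{3m+2}=mg_{3m+2}\},
\]
a vector space of dimension $6m+4$. Consider the bilinear map
\[
\Phi:(V^\vee\otimes P_m)\times(V\otimes P_e)\longrightarrow W,\qquad
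\Phi(\lambda,w)=(\lambda\cdot w,\ t\lambda'\cdot w).
\]
For immersed $x$, the kernel of $\Phi(\,\cdot\,,x)$ is $H^0(E_x(m))$.

\begin{lem}\label{lem-three}
We have $H^0(E_{x_*}(m-1))=0$, and $H^0(E_{x_*}(m))$ has the basis
\begin{align*}
\lambda_0&=\bigl(2ns,\ 2+mns,\ -2mt^{m-1},\ 0,\ mnt^{m-2},\ 0\bigr),\\
\lambda_1&=\bigl(0,\ -mt,\ s,\ 1,\ -mt^{m-1},\ 0\bigr),\\
\lambda_2&=\bigl(2t^2,\ n(mn+2)t^2,\ -4t,\ -2mnt,\ n(mn-2)+2ns,\ 2\bigr).
\end{align*}
\end{lem}

\begin{proof}
Substitution gives $\Phi(\lambda_j,x_*)=0$ for $j=0,1,2$. The three covectors
are independent at every finite $t$: look at the sixth entries, then at the
fourth, and then note that $2ns$ and $2+mns$ have no common zero. They are
independent at $\infty$, because their coefficients of $t^m$ are
$2n\,du_1+mn\,du_2$, $du_3$ and $2n\,du_5$. Since $E_{x_*}(m)$ has degree $-2$,
we obtain an exact sequence
\[
0\to\OO^3\to E_{x_*}(m)\to\OO(-2)\to0,
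\]
and both assertions follow.
\end{proof}

The space $V^\vee\otimes P_m$ has dimension $6m+6$, so the image of
$\Phi(\,\cdot\,,x_*)$ is a hyperplane in $W$. Put $\kappa=n+(n-1)/n^2$, and
define a nonzero linear form on $W$ by
\begin{equation}\label{eqn-psi}
\begin{split}
\psi(g,h)={}&ng_1-g_{m+1}+ng_{2m+1}+(n-m\kappa)g_{3m+1}\\
&-nh_1+h_{m+1}-h_{2m+1}+\kappa h_{3m+1}.
\end{split}
\end{equation}

\begin{lem}\label{lem-psi}
The image of $\Phi(\,\cdot\,,x_*)$ is the kernel of $\psi$.
\end{lem}

\begin{proof}
We must check that $\psi(\Phi(\lambda,x_*))=0$ for $\lambda=t^jdu_i$ with
$0\leq j\leq m$. The form $\psi$ only involves exponents congruent to $1$
modulo $m$, and just eight of these $\lambda$ produce such exponents:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\lambda&t^{-1}\Phi(\lambda,x_*)&\psi(\Phi(\lambda,x_*))\\ \hline
t\,du_1&(1,\ 1)&n-n\\
t\,du_2&(s,\ s)&-1+1\\
du_3&(1+ns,\ 0)&n-n\\
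s\,du_3&(s+ns^2)\cdot(1,\ m)&(m-1)+n(n-m)\\
du_4&(ns+s^2,\ 0)&-n+n\\
s\,du_4&(ns^2+s^3)\cdot(1,\ m)&n(n-m)+n\\
t^{m-1}du_5&s^2\cdot(1,\ n)&n-n\\
t^{m-1}du_6&(s+2ns^2+n^2s^3)\cdot(1,\ n)&(n-1)+n^2(n-\kappa)
\end{array}
\]
Every entry of the last column is zero.
\end{proof}

\subsection{The Vector Field}

Choose $\gamma\in W$ with $\psi(\gamma)=1$. For $x$ in a Zariski neighborhood
of $x_*$, the map $V^\vee\otimes P_m\to W/\CC\gamma$ induced by
$\Phi(\,\cdot\,,x)$ is surjective. Its kernels form a vector bundle of rank
$3$. After shrinking the neighborhood, choose a frame $\lambda_j(x)$ with
$\lambda_j(x_*)=\lambda_j$. Define regular functions $A_0,A_1,A_2$ by
\begin{equation}\label{eqn-A}
\Phi(\lambda_j(x),x)=A_j(x)\,\gamma .
\end{equation}
Then
\begin{equation}\label{eqn-sections}
H^0(E_x(m))=\Bigl\{\sum c_j\lambda_j(x)\ :\ \sum c_jA_j(x)=0\Bigr\}.
\end{equation}

Let $a_j$ be the differential of $A_j$ at $x_*$. Differentiate
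equation~\eqref{eqn-A} and apply $\psi$. By lemma~\ref{lem-psi} the derivative
of $\lambda_j(x)$ drops out, and we are left with
\begin{equation}\label{eqn-a}
a_j(w)=\psi(\Phi(\lambda_j,w)).
\end{equation}
In particular
\begin{equation}\label{eqn-az}
a_0(z)=0,\qquad a_1(z)=n,\qquad a_2(z)=-2mn(n-1).
\end{equation}

By equation~\eqref{eqn-sections} the $A_j$ vanish along the $\GL_2$-orbit of
$x_*$. So the $a_j$ vanish on $\g x_*$, and $z\notin\g x_*$. Choose a
complement $T$ to $\g x_*$ in $V\otimes P_e$ which contains $z$. Let $U$ be an
affine open neighborhood of $x_*$ in $x_*+T$, so small that for all $x\in U$:
\begin{enumerate}
\item $x$ is immersed, and the $\lambda_j(x)$ are defined and form a frame;
\item $H^0(E_x(m-1))=0$;
\item $\iota_x|_T$ has a left inverse
$R_x:\bigwedge^3V^\vee\otimes P_{3e-2}\to T$ which depends regularly on $x$.
\end{enumerate}
By (3), $U$ is transverse to the orbits of $\GL_2$. Thus
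$\GL_2\times U\to V\otimes P_e$ is \'etale.

Now put
\[
\sigma(x)=A_0\,\lambda_1\wedge\lambda_2+A_1\,\lambda_2\wedge\lambda_0
+A_2\,\lambda_0\wedge\lambda_1,
\]
with all terms evaluated at $x$. This is a section of
$(\bigwedge^2E_x)(e-2)$. Indeed, it is zero if all the $A_j$ vanish. If for
instance $A_0\neq0$, then
\[
\sigma=A_0\Bigl(\lambda_1-\frac{A_1}{A_0}\lambda_0\Bigr)\wedge
\Bigl(\lambda_2-\frac{A_2}{A_0}\lambda_0\Bigr),
\]
and both factors lie in $H^0(E_x(m))$. Define a regular vector field on
$\Sym^3V^\vee\times U$, tangent to the second factor, by
\begin{equation}\label{eqn-xi}
\xi(F,x)=R_x\bigl(\sigma(x)\wedge dF(x)\bigr)\in T.
\end{equation}
If $F(x)=0$, then $\sigma(x)\wedge dF(x)$ is in the image of $\iota_x$, and so
it equals $\iota_x(\xi(F,x))$.

\begin{lem}\label{lem-spans}
Let $F\in\GL(V)\cdot G$, and identify $\{F=0\}$ with $X$. Let $Y$ be an
irreducible component of $\{x\in U:F(x)=0\}$. Then the rational map
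$Y\dashrightarrow M_e(X)$ is dominant and generically finite, and $\xi$ is
tangent to $Y$. If $\xi$ is not identically zero on $Y$, then at a general
point it spans the kernel of $\omega_e$.
\end{lem}

\begin{proof}
We have $\dim Y\geq(6e+2)-(3e+1)=3e+1$. By transversality the map
$Y\to\overline{M}_{0,0}(X,e)$ has finite fibers, so it is dominant. At a
general point $x$, with image $C$, the tangent space of $Y$ is
\[
\{w\in T:dF(x)\cdot w=0\}\cong H^0(N_{C/X}).
\]
By lemma~\ref{lem-kernel}, $\xi(F,x)$ lies in this space and in the kernel of
$\omega_e$.

If $\xi(F,x)\neq0$, then some $A_j(x)$ is nonzero, so $h^0(E_x(m))=2$. The
bundle $E_x(m)$ has degree $-2$, and by (2) it has no positive summand. Hence
$E_x(m)\cong\OO^2\oplus\OO(-1)^2$, and $h^0((\bigwedge^2E_x)(e-2))=1$. By
lemma~\ref{lem-kernel} the kernel has dimension at most one.
\end{proof}

\subsection{The Linear Part}

The vector field $\xi(F_*,\,\cdot\,)$ on $U$ vanishes at $x_*$, because the
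$A_j$ do. By equation~\eqref{eqn-xi} its derivative there is
\begin{equation}\label{eqn-L}
Lw=a_0(w)v_0+a_1(w)v_1+a_2(w)v_2 .
\end{equation}
Here $v_j\in T$ is determined by
$\iota_{x_*}(v_j)=\lambda_{j+1}\wedge\lambda_{j+2}\wedge\theta$, with indices
modulo $3$, and
\[
\theta=dF_*(x_*)=tp\,\bigl(t^2p^2,\ 0,\ -2tp,\ 0,\ 0,\ 1\bigr).
\]

\begin{lem}\label{lem-eigen}
The vectors $v_1,v_2$ are linearly independent, and
\[
a_0(v_1)=a_1(v_1)=a_2(v_1)=0,\qquad a_0(v_2)=a_1(v_2)=0,\qquad a_2(v_2)\neq0 .
\]
\end{lem}

\begin{proof}
Consider the following elements of $V\otimes P_e$:
\begin{align*}
w_1&=tp\,\bigl(0,\ 0,\ mn,\ mn-2+2ms,\ 2mt,\ 2mn\,tp\bigr),\\
w_2&=p\,\bigl(0,\ 0,\ n,\ (m+1)s,\ 2t,\ 2n\,tp\bigr).
\end{align*}
We first show that modulo $\g x_*$ the vector $v_j$ is a nonzero constant
multiple of $w_j$, for $j=1,2$. Substitution shows that $w_1$ is annihilated by
$\lambda_0,\lambda_2,\theta$, and that $w_2$ is annihilated by
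$\lambda_0,\lambda_1,\theta$. So $\iota_{x_*}(w_j)$ and $\iota_{x_*}(v_j)$ are
proportional over $\CC(t)$. To find the ratio we compare their coefficients of
$du_2\wedge du_4\wedge du_6$. Up to sign these are
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
&\iota_{x_*}(w_j)&\iota_{x_*}(v_j)\\ \hline
j=1&m\,t^2p\,(2+mns)&2mn\,t^2p\,(2+mns)\\
j=2&tp\,(2+mns)&tp\,(2+mns)
\end{array}
\]
The ratios are nonzero constants, as claimed. It therefore suffices to prove
the lemma for the classes of $w_1,w_2$ modulo $\g x_*$.

All exponents of $t$ in $\Phi(\lambda_i,w_1)$ are congruent to $i$ modulo $m$,
and all those in $\Phi(\lambda_i,w_2)$ are congruent to $i-1$. Since $m\geq3$,
equations~\eqref{eqn-psi} and~\eqref{eqn-a} give $a_i(w_j)=0$ for $i\neq j$.

For the two remaining values put $g=tp\,(mn-2-mns)$. Then
\[
\Phi(\lambda_1,w_1)=\bigl(g,\ -m^2n\,tps\bigr),\qquad
\Phi(\lambda_2,w_2)=2n\,\bigl(g,\ -tp\,(2+mns)\bigr).
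\]
We have
\begin{align*}
t^{-1}g&=(mn-2)+\bigl(n(mn-2)-mn\bigr)s-mn^2s^2,\\
ps&=s+ns^2,\\
p\,(2+mns)&=2+(2n+mn)s+mn^2s^2.
\end{align*}
So equation~\eqref{eqn-psi} gives
\begin{align*}
\psi(g,0)&=mn-mn^3=-m^2n(n-1),\\
\psi(0,-m^2n\,tps)&=m^2n(n-1),\\
\psi(0,-tp\,(2+mns))&=mn(n-1).
\end{align*}
Therefore
\[
a_1(w_1)=0,\qquad a_2(w_2)=-2m(m-1)^3(m-2),
\]
and the last number is nonzero because $m\geq3$.

Finally, $\lambda_1$ and $\lambda_2$ annihilate $\g x_*$, and the matrix
$(\lambda_i\cdot w_j)_{i,j=1,2}$ is diagonal with nonzero entries $g$ and
$2ng$. So $w_1,w_2$ are independent modulo $\g x_*$.
\end{proof}

\begin{thm}\label{thm-even}
Let $X$ be any smooth cubic fourfold and let $e\geq8$ be even. At a general
point of $M_e(X)$ the kernel of $\omega_e$ has dimension one. The leaf of this
foliation through a very general point is not contained in any algebraic curve.
\end{thm}

\begin{proof}
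Let $\delta$ be the function of lemma~\ref{lem-semi} for the vector field
$\xi$ on $\Sym^3V^\vee\times U$, and let
$\II_U=\II\cap(\Sym^3V^\vee\times U)$. We claim that $\delta\geq2$ at some
point of $\II_U$.

Assume not. By lemma~\ref{lem-semi} we have $\delta\leq1$ on the closure of
$\II_U$. Since $\GL_2\times U\to V\otimes P_e$ is \'etale and $\II$ is
invariant under $\GL_2$, this closure is
$\overline{\II}\cap(\Sym^3V^\vee\times U)$. By lemma~\ref{lem-line} it contains
$(F_*,x_*+\eta z)$ whenever $x_*+\eta z\in U$. So by lemma~\ref{lem-linear},
$\exp(\tau L)z$ lies in an algebraic curve.

On the other hand, put $\mu=a_2(v_2)\neq0$. By equation~\eqref{eqn-L},
lemma~\ref{lem-eigen} and the vanishing of $a_0(z)$, we have
\[
Lz=a_1(z)v_1+a_2(z)v_2,\qquad Lv_1=0,\qquad Lv_2=\mu v_2 .
\]
Hence
\[
\exp(\tau L)z=z+\tau\,a_1(z)\,v_1+\frac{\exp(\mu\tau)-1}{\mu}\,a_2(z)\,v_2 .
\]
The numbers $a_1(z),a_2(z)$ are nonzero by equation~\eqref{eqn-az}, the vectors
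$v_1,v_2$ are independent, and the functions $\tau$ and $\exp(\mu\tau)$ are
algebraically independent. So this curve is Zariski dense in a plane. The
contradiction proves the claim.

Choose $(F,x)\in\II_U$ with $\delta(F,x)\geq2$, and let $Y$ be a component
through $x$ as in lemma~\ref{lem-spans}. By lemma~\ref{lem-semi} we have
$\delta\geq2$ at a very general point of $Y$. In particular $\xi$ is not
identically zero on $Y$, so it generically spans the kernel of $\omega_e$. Its
integral curves map to the leaves of this kernel. As
$Y\dashrightarrow M_e(X)$ is dominant and generically finite, the leaf through
a very general point of $M_e(X)$ has Zariski closure of dimension at least
two.
\end{proof}

\section{Rational Equivalence}

We now combine the last two sections with Mumford's argument~\cite{M}.

\begin{thm}\label{thm-chow}
Let $X$ be any smooth cubic fourfold, and let $e=5$ or $e\geq7$. A very general
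curve of $M_e(X)$ is rationally equivalent on $X$ to at most countably many
curves of $M_e(X)$.
\end{thm}

\begin{proof}
The set of pairs of rationally equivalent curves is a countable union of
irreducible subvarieties $R\subset M_e(X)\times M_e(X)$,
cf.~\cite[chapter 10]{V}. Let $\pi_1,\pi_2$ be the projections. If $\pi_1|_R$
is not dominant, or if it is generically finite, then its fiber over a general
point is finite. So it suffices to show that no $R$ dominates the first factor
with fibers of positive dimension.

Assume that $R$ does. Replacing it by an open subset, we may assume that $R$ is
smooth, that $\pi_1$ is smooth, and that $\pi_2$ is a smooth map onto a smooth,
locally closed subvariety $Z\subset M_e(X)$. By theorem~\ref{thm-known}(1),
\[
\pi_1^*\omega_e=\pi_2^*\omega_Z .
\]
In particular $\omega_e$ and $\omega_Z$ have the same generic rank. Vectors
tangent to the fibers of $\pi_1$ lie in the kernel of $\pi_1^*\omega_e$. These
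fibers are embedded by $\pi_2$, and $d\pi_2$ is surjective. So $Z$ is covered
by algebraic subvarieties of positive dimension which are tangent to the kernel
of $\omega_Z$. It follows that
\[
\rank\omega_e=\rank\omega_Z\leq\dim Z-1\leq3e .
\]

For odd $e$ this contradicts proposition~\ref{prop-odd}. For even $e$ the rank
is $3e$ by theorem~\ref{thm-even}, so $Z$ is open in $M_e(X)$. Then the leaves
of the kernel of $\omega_e$ are algebraic, which contradicts
theorem~\ref{thm-even}.
\end{proof}

\begin{cor}\label{cor}
Let $X$ be any smooth cubic fourfold, and let $e=5$ or $e\geq7$.
\begin{enumerate}
\item If $f:M_e(X)\dashrightarrow B$ is a dominant rational map and $\omega_e$
is the pullback of a rational $2$-form on $B$, then $f$ is generically finite.
In particular, for even $e$ the form $\omega_e$ is not the pullback of a
generically nondegenerate $2$-form by a dominant rational map.
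\item The variety $M_e(X)$ is not uniruled.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) the general fiber of $f$ is tangent to the kernel of $\omega_e$, so it
is finite by proposition~\ref{prop-odd} and theorem~\ref{thm-even}. For even
$e$ the dimension $3e+1$ of $B$ is then odd, so every $2$-form on $B$ is
degenerate. For (2), the curves parametrized by a rational curve in $M_e(X)$
are all rationally equivalent, and theorem~\ref{thm-chow} applies.
\end{proof}

\end{document}
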